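\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{principle}{Principle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\Mev}{\mathbb M^{\mathrm{ev}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\ASS}{\mathbf{ASS}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On Associators and Their Exact Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Drinfel'd and Bar-Natan, an associator known up to some
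degree can always be continued. We determine exactly which denominators
the continuation costs. In particular, there is an even rational
associator, constructible degree by degree, whose denominator in each even
degree $n$ is Minkowski's number $M(n)$, and no associator does better in
any even degree. This improves the estimate of Alekseev, Podkopaeva and
\v Severa and answers their question about optimality. We also find the
exact denominators of the Kontsevich integral of framed links, and the
exact range of degrees in which associators exist and extend over an
arbitrary commutative ring. The proofs still rely on an outside existence
theorem, which comes from Galois theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Reminders about associators and denominators}
An associator is a power series $\Phi$ in two non-commuting variables that
solves one pentagon equation and two hexagon equations
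(Definition~\ref{def:ass}). Drinfel'd~\cite{Dr} obtained a complex
associator from the Knizhnik--Zamolodchikov equation and deduced that
rational ones exist. The mechanism behind this is the main theorem of
Bar-Natan's paper~\cite{BN}: if $\ASS^{(m)}$ denotes the set of solutions
up to degree $m$, then
\begin{equation}\label{eq:trunc}
  \ASS^{(m)}(\mathbb C)\longrightarrow\ASS^{(m-1)}(\mathbb C)
  \quad\text{is onto.}
\end{equation}
Each step is a linear problem, so one may stay inside $\Q$ throughout.

Over $\Q$ this process is now well understood. Furusho~\cite{Fu} showed
that the hexagons follow from the pentagon. The number of free parameters
at each step is given by the Deligne--Drinfel'd conjecture, whose proof was
begun by Brown~\cite{Br} and recently completed by OpenAI~\cite{OA} (see
also~\cite{Wi}). Neither result says how large the denominators must be.
By the \emph{denominator} of a rational combination of words, or of chord
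diagrams, we mean the least positive integer that turns it into an integer
combination.

Le~\cite{Le} showed that the denominator of the Kontsevich integral in
degree $n$ divides $(2!\,3!\cdots n!)^4(n+1)!$. The best results known to
us are due to Alekseev, Podkopaeva and \v Severa~\cite{APS}. To state
them, put
\begin{equation}\label{eq:M}
  a_p(n)=q+v_p(q!)\quad\text{with }q=\Big\lfloor\frac n{p-1}\Big\rfloor,
  \qquad M(n)=\prod_{p\text{ prime}}p^{a_p(n)}.
\end{equation}
These are Minkowski's numbers~\cite{Mi}, familiar as the least common
multiple of the orders of the finite subgroups of $GL_n(\Q)$. For example,
\[ M(2)=24,\quad M(4)=5760,\quad M(6)=2903040,\quad M(8)=1393459200. \]
For each prime $p$ separately, \cite{APS} gives an associator over $\Q_p$
with denominators dividing $p^{a_p(n)}$. Over $\Q$ it gives an associator,
an extension theorem, and a bound for the Kontsevich integral, all with
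the larger denominators
\[ D(n)=\prod_p p^{\lfloor pn/(p-1)^2-1/(p-1)\rfloor}. \]
The ratio $D(n)/M(n)$ is $2$, $6$, $60$ for $n=6,10,14$, and it is
unbounded. The authors of~\cite{APS} ask whether their $p$-adic estimate
is optimal, and they show that it is in the single degree $p-1$.

\subsection{What we do}
We replace \eqref{eq:trunc} by an integral statement that cannot be
improved. It rests on the following classical property of the shuffle
product.

\begin{principle}\label{principle}
The coefficients of a group-like series come with products and divided
powers. If $\lambda$ and $\mu$ are integer combinations of its
coefficients in degrees $n>0$ and $n'$, then $\lambda\mu$ and
$\lambda^k/k!$ are integer combinations of its coefficients in degrees
$n+n'$ and $kn$.
\end{principle}

The hexagons force the number $1/(4^k(2k+1)!)$ to be a coefficient of every
associator in degree $2k$. From these numbers Principle~\ref{principle}
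produces $1/M(n)$ in every even degree $n$. Our main theorem
(Theorem~\ref{thm:main}) says that \emph{nothing else is forced}. It has
the following consequences.

\begin{itemize}
\item Every truncated associator, over any $\Q$-algebra, has an extension
  whose coefficients are integer combinations of products and divided
  powers of the given coefficients and of the numbers $1/M(2k)$. Every
  extension has all these numbers in the span of its coefficients
  (Corollary~\ref{cor:best}).
\item There is an even rational associator whose denominator in each even
  degree $n$ is exactly $M(n)$, and it can be found degree by degree
  without backtracking. For every rational associator this denominator is
  a multiple of $M(n)$ (Corollary~\ref{cor:den}). The same lower bound
  holds for associators that are neither group-like nor horizontal
  (Corollary~\ref{cor:wide}).
\item The coefficients of the generic associator span a free divided power
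  algebra over the graded ring $\bigoplus_k M(2k)^{-1}\Z$
  (Corollary~\ref{cor:free}).
\item Let $A$ be any commutative ring in which $m!$ is invertible, so that
  the equations make sense up to degree $m$. They can be solved over $A$
  if and only if $(m+1)!$ is invertible, and then \eqref{eq:trunc} holds
  over $A$ (Theorem~\ref{thm:rings}).
\item The least common denominator of the degree $n$ parts of the
  Kontsevich integrals of all framed links is exactly $M(n)$
  (Theorem~\ref{thm:kont}).
\end{itemize}

Section~\ref{sec:defs} has the definitions. In Section~\ref{sec:flows} we
move associators along infinitesimal symmetries, keeping track of every
division. Section~\ref{sec:main} proves the main theorem, and
Section~\ref{sec:more} treats rings with torsion and links.

One thing that we do not achieve should be stated clearly. Like the proof
in~\cite{BN}, ours needs an associator to start from. We use the $p$-adic
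associators of~\cite{APS}, whose construction is recalled in
Section~\ref{sec:record}. This dependence would disappear from
\eqref{eq:trunc} if one could prove Drinfel'd's conjecture that the
rational obstruction group to the pentagon vanishes. We do not prove that
conjecture. We also say nothing about the size of the numerators.

\subsection{Credits}
The $p$-adic upper bound (Theorem~\ref{thm:APS}) belongs to~\cite{APS}, as
does the plan of assembling a rational associator from $p$-adic ones. The
idea of extending a truncated associator by moving a complete one is
from~\cite{Dr,BN}. Over $\Q$, Section~\ref{sec:flows} is a version of
arguments in~\cite{Dr,BN}; Lemma~\ref{lem:cabling} is
\cite[Proposition~5.7]{Dr} and \cite[Theorem~5]{BN}, and a cocycle
argument of the kind we use appears in~\cite{AT}. For the
Knizhnik--Zamolodchikov associator, Proposition~\ref{prop:alt} is the
formula $\zeta(2,\dots,2)=\pi^{2k}/(2k+1)!$ of~\cite{Ho}. Evaluating
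weight systems on the closure of an associator is an idea of Le and
Murakami~\cite{LM1}. We do not use the Deligne--Drinfel'd conjecture.

\section{The basic definitions}\label{sec:defs}

All coefficient rings $A$ are commutative and unital. We write $u_n$ for
the degree $n$ part of a series $u$, and $\langle u,w\rangle$ for the
coefficient of the word $w$ in it.

\subsection{Associators over a ring}
For a finite set $I$, let $\cA_I$ be the $A$-algebra with generators
$t^{ij}=t^{ji}$ of degree $1$, for $i\ne j$ in $I$, and relations
\[ [t^{ij},t^{kl}]=0,\qquad [t^{jk},t^{ij}+t^{ik}]=0
   \qquad(i,j,k,l\text{ distinct}). \]
We write $\cA_N$ when $I=\{1,\dots,N\}$. It is standard~\cite{Ko,FR} that,
already over $\Z$, multiplication identifies $\cA_N$ as a module with the
tensor product of $\cA_{N-1}$ and the free algebra on
$t^{12},\dots,t^{1N}$. In particular $\cA_N$ is a free $A$-module, and
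$t^{12},\dots,t^{1N}$ generate a free subalgebra.

For disjoint $J,K\subset I$ put $t^{J,K}=\sum_{j\in J,\,k\in K}t^{jk}$. If
$J_1,\dots,J_r$ are disjoint, then $t^{ab}\mapsto t^{J_a,J_b}$ defines a
homomorphism $\cA_r\to\cA_I$. Its image commutes with $t^{ij}$ when $i$
and $j$ lie in the same $J_a$, and also when both lie outside all the
$J_a$. We call this property \emph{locality}. For a series $u(x,y)$ we put
$u^{J,K,L}=u(t^{J,K},t^{K,L})$. Thus
$u^{1,23,4}=u(t^{12}+t^{13},t^{24}+t^{34})$. Finally, $\Box$ is the
coproduct for which $x$ and $y$ are primitive.

\begin{definition}\label{def:ass}
Let $m\ge2$ and let $m!$ be invertible in $A$. An \emph{associator up to
degree $m$} is a series $\Phi=1+\Phi_2+\dots+\Phi_m$ in
$A\langle x,y\rangle$ such that, modulo terms of degree greater than $m$,
\begin{align}
  \Box\Phi&=\Phi\otimes\Phi,\label{eq:gl}\\
  \Phi^{1,2,3}\,\Phi^{1,23,4}\,\Phi^{2,3,4}
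    &=\Phi^{12,3,4}\,\Phi^{1,2,34},\label{eq:pent}\\
  e^{\pm(t^{13}+t^{23})/2}
    &=\Phi^{1,2,3}\,e^{\pm t^{23}/2}\,(\Phi^{1,3,2})^{-1}\,
      e^{\pm t^{13}/2}\,\Phi^{3,1,2}.\label{eq:hex}
\end{align}
The set of these is $\ASS^{(m)}(A)$, and $\ASS^{(1)}(A)=\{1\}$. For a
$\Q$-algebra $A$, the set of \emph{associators} is
$\ASS(A)=\varprojlim\ASS^{(m)}(A)$. An associator is \emph{even} if
$\Phi_n=0$ for all odd $n$.
\end{definition}

Over a $\Q$-algebra this is the definition of~\cite{BN}, with $x=t^{12}$
and $y=t^{23}$. The associators of~\cite{Dr,APS} are the same series with
all words written backwards, which does not affect denominators.

The degree $n$ part of \eqref{eq:gl}--\eqref{eq:hex} has the form
\begin{equation}\label{eq:linear}
  L_n(\Phi_n)=b_n(\Phi_2,\dots,\Phi_{n-1}),
\end{equation}
where $L_n$ is an integer matrix and $b_n$ is a polynomial map with
coefficients in $\Z[1/n!]$. Let $\g_n(A)$ be the kernel of $L_n$ over $A$,
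for $n\ge2$. It consists of the primitive $\psi$ of degree $n$ with
\begin{gather}
  \psi^{1,2,3}+\psi^{1,23,4}+\psi^{2,3,4}
    =\psi^{12,3,4}+\psi^{1,2,34},\label{eq:P}\\
  \psi^{1,2,3}-\psi^{1,3,2}+\psi^{3,1,2}=0.\label{eq:H}
\end{gather}
So if two associators up to degree $n$ agree below degree $n$, their
difference lies in $\g_n(A)$. The space $\g_n(\Q)$ is the degree $n$ part
of the Grothendieck--Teichm\"uller Lie algebra.

\subsection{Scales and Minkowski's numbers}

\begin{definition}
A \emph{scale} in a nonzero $\Q$-algebra $A$ is a sequence
$\Lambda=(\Lambda_n)_{n\ge0}$ of additive subgroups of $A$ such that
$1\in\Lambda_0$, $\Lambda_n\Lambda_{n'}\subset\Lambda_{n+n'}$, and
\[ \lambda^k/k!\in\Lambda_{kn}\qquad
   \text{for all }\lambda\in\Lambda_n,\ n\ge1,\ k\ge1. \]
We let $\ASS^{(m)}(\Lambda)$ and $\ASS(\Lambda)$ be the sets of those
$\Phi$ for which the coefficients of each $\Phi_n$ lie in $\Lambda_n$.
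\end{definition}

An intersection of scales is a scale, so it makes sense to speak of the
scale generated by given elements in given degrees. Put
$\M_n=M(n)^{-1}\Z$. Let $\Mev_n$ be $\M_n$ for even $n$ and $0$ for odd
$n$. Finally, define rational numbers $s_{2k}$ by
\[ s(h)=\frac{\sinh(h/2)}{h/2}=\sum_{k\ge0}s_{2k}h^{2k},
   \qquad s_{2k}=\frac1{4^k(2k+1)!}. \]

\begin{lemma}\label{lem:M}
\begin{enumerate}
\item $\M$ and $\Mev$ are scales in $\Q$. Moreover $2^nn!$ divides $M(n)$,
  and $M(2k+1)=2M(2k)$.
\item If a scale $\Lambda$ has $s_{2k}\in\Lambda_{2k}$ for all $k$, then
  $\Lambda\supset\Mev$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $p$ and write $q(n)=\lfloor n/(p-1)\rfloor$. Then
$a_p(n)=v_p\big((p\,q(n))!\big)$. Since $q(n)+q(n')\le q(n+n')$, we have
$a_p(n)+a_p(n')\le a_p(n+n')$. Next we need
\[ k\,a_p(n)+v_p(k!)\le a_p(kn)\qquad(n\ge1). \]
If $q=q(n)\ge1$, this holds because $k!\,((pq)!)^k$ divides $(kpq)!$. If
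$q=0$, it holds because $v_p(k!)\le q(k)\le a_p(kn)$. So $\M$ is a scale,
and hence so is $\Mev$. The last two assertions follow from
$a_2(n)=n+v_2(n!)$, together with $v_p(n!)\le q(n)$ and
$q(2k+1)=q(2k)$ for odd $p$.

(2) Let $n\ge2$ be even. Note that $s_2=1/24$, and that
$v_p(s_{p-1})=-1$ for odd $p$. The group $\Lambda_n$ contains
\[ \theta_2=\frac{s_2^{\,n/2}}{(n/2)!},\qquad\text{and}\qquad
   \theta_p=\frac{s_{p-1}^{\,q}}{q!}\;s_2^{\,r/2}\quad\text{for odd }p, \]
where $n=q(p-1)+r$ with $0\le r<p-1$; here $r$ is even. We have
\[ -v_2(\theta_2)=3n/2+v_2((n/2)!)=a_2(n),\qquad
   -v_p(\theta_p)\ge q+v_p(q!)=a_p(n). \]
So for every prime $p$ the numerator of $M(n)\theta_p$ is prime to $p$.
These numerators lie in the ideal $\Z\cap M(n)\Lambda_n$ of $\Z$, which
therefore contains $1$.
\end{proof}

We now make Principle~\ref{principle} precise. Let $\mathcal H$ be either
$\Q\langle x,y\rangle$ or the algebra of chord diagrams on a line modulo
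the $4T$ relation. In both cases $\mathcal H$ is spanned by
\emph{diagrams}, namely words or chord diagrams. The coproduct of a
diagram is the sum over all ways of dividing its letters, or its chords,
between two copies. Call a linear functional on $\mathcal H_n$
\emph{integral} if it takes integer values on diagrams. For a series $Z$
in $\mathcal H$ with coefficients in $A$, put
\[ C_n(Z)=\{W(Z_n):\ W\text{ integral}\}\subset A. \]
For a series in $x$ and $y$, this is the group generated by the
coefficients of $Z_n$.

\begin{lemma}\label{lem:scale}
If $Z$ is group-like with constant term $1$, then $C(Z)$ is a scale.
\end{lemma}

\begin{proof}
The product $WW'=(W\otimes W')\circ\Box$ of integral functionals is
integral, and $(WW')(Z)=W(Z)W'(Z)$. Let $W$ have positive degree. The
value of $W^k$ on a diagram is a sum over the ordered partitions of its
letters or chords into $k$ nonempty sets. The symmetric group $S_k$
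permutes these partitions freely and does not change the summands. Hence
$W^k/k!$ is integral, and its value on $Z$ is $W(Z)^k/k!$.
\end{proof}

\section{Flows and associators}\label{sec:flows}

In this section we show that each $\psi\in\g_n(A)$ generates a flow on the
set of associators. Over $\Q$ this is well known. We give the proofs
because we need them over rings with torsion as well.

\begin{lemma}\label{lem:cabling}
Let $n\ge2$ be invertible in $A$, let $\psi\in\g_n(A)$, and put
\[ \chi=[t^{12},\psi^{1,2,3}]+[t^{13},\psi^{1,3,2}]\in\cA_3. \]
Then $(n+1)\chi=0$.
\end{lemma}

\begin{proof}
As $n$ is invertible, Dynkin's formula shows that the primitive element
$\psi$ is a Lie polynomial. The element $t^{12}+t^{13}+t^{23}$ is central
in $\cA_3$. Hence $\chi=\phi(t^{12},t^{13})$, where
\[ \phi(u,v)=[u,\psi(u,-u-v)]+[v,\psi(v,-u-v)] \]
is a symmetric Lie polynomial of degree $n+1$. Also, adding \eqref{eq:H}
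to its copy with $2$ and $3$ exchanged gives
$\psi^{3,1,2}=-\psi^{2,1,3}$.

Put $u=t^{12}$, $v=t^{13}$, $w=t^{14}$ in $\cA_4$. Expanding the
definition of $\chi$, we get
\[ \phi(u,v)+\phi(u+v,w)-\phi(u,v+w)-\phi(v,w)
   =[u,\alpha]+[v,\beta]+[w,\gamma], \]
where
\begin{align*}
 \alpha&=\psi^{1,2,3}+\psi^{1,23,4}-\psi^{1,2,34}
   &&=\psi^{12,3,4}-\psi^{2,3,4},\\
 \beta&=\psi^{1,3,2}+\psi^{1,23,4}-\psi^{1,34,2}-\psi^{1,3,4}
   &&=\psi^{13,2,4}-\psi^{13,4,2}-\psi^{2,3,4},\\
 \gamma&=\psi^{1,4,23}-\psi^{1,34,2}-\psi^{1,4,3}
   &&=-\psi^{14,3,2}-\psi^{2,3,4}.
\end{align*}
The first line uses \eqref{eq:P}. The second uses \eqref{eq:P} for the
orderings $1324$ and $1342$, and \eqref{eq:H} for the ordering $342$. The
third uses \eqref{eq:P} for $1432$, and $\psi^{4,3,2}=-\psi^{2,3,4}$. By
locality, the sum of the three brackets is $-[u+v+w,\psi^{2,3,4}]$, and
this vanishes by locality again. Since $u,v,w$ generate a free algebra,
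\[ \phi(u,v+w)-\phi(u,v)=\phi(u+v,w)-\phi(v,w) \]
holds identically.

The part of $\phi(u,w)$ that is linear in $w$ is $c\,\ad_u^n w$ for some
$c\in A$. Take the part of the last identity that is linear in $w$, and
then set $w=v$. This gives $N_v\phi=c\,\ad_{u+v}^nv$, where $N_v$
multiplies each word by the number of its letters $v$. By symmetry
$N_u\phi=c\,\ad_{u+v}^nu$. Adding, we find
$(n+1)\phi=c\,\ad_{u+v}^n(u+v)=0$.
\end{proof}

For $\psi\in\g_n(A)$, let $\delta$ be the derivation of
$A\langle x,y\rangle$ with $\delta x=0$ and $\delta y=[\psi,y]$, and put
\[ \nabla_\psi u=\delta u+u\psi. \]
The operator $\nabla_\psi$ raises degrees by $n$. It is linear in $\psi$,
and its matrix is integral if $\psi$ is.

\begin{proposition}\label{prop:flow}
Let $2\le n\le m$, let $m!$ and $n+1$ be invertible in $A$, and let
$\psi\in\g_n(A)$. If $\Phi\in\ASS^{(m)}(A)$, then
$e^{\nabla_\psi}\Phi\in\ASS^{(m)}(A)$, and
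\[ e^{\nabla_\psi}\Phi=\Phi+\psi+(\text{terms of degree}>n). \]
\end{proposition}

\begin{proof}
We work modulo degrees greater than $m$, so the exponential is defined,
and the displayed formula is clear. As $\psi$ is primitive,
$\Box\nabla_\psi=(\nabla_\psi\otimes1+1\otimes\nabla_\psi)\Box$. So
\eqref{eq:gl} is preserved. We treat \eqref{eq:pent} and \eqref{eq:hex} in
three steps.

\smallskip\noindent\emph{Labelling the moves.}
A \emph{bracketing} of a finite set $I$ is an ordering of $I$ together
with a complete parenthesization. Bracketings are connected by two kinds
of moves on subexpressions: $(JK)L\to J(KL)$ and $JK\to KJ$. (We use the
same letter for a subexpression and for its set of elements.) Label the
first move by $\psi^{J,K,L}$, its reverse by $-\psi^{J,K,L}$, and the
second move by $0$. By Mac~Lane's coherence theorem~\cite{Ma}, every
closed path of moves is built from pentagons, hexagons, repeated
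transpositions, and squares of commuting moves. The labels add up to zero
around each of these, by \eqref{eq:P} and \eqref{eq:H}. So the sum
$\psi_{PQ}\in\cA_I$ of the labels along a path from $P$ to $Q$ depends
only on $P$ and $Q$.

\smallskip\noindent\emph{Derivations of $\cA_I$.}
For a bracketing $P$ put $\delta_Pt^{ij}=[\psi_{PQ},t^{ij}]$, where $Q$ is
any bracketing containing $(ij)$ or $(ji)$. Two such $Q$ are connected by
moves that keep $i$ and $j$ together, and the labels of these moves
commute with $t^{ij}$. So the choice of $Q$ does not matter. On the
span of the generators we have, for all $P$ and $Q$,
\begin{equation}\label{eq:inner}
  \delta_P=\delta_Q+\ad\psi_{PQ}.
\end{equation}
We claim that
\begin{equation}\label{eq:kill}
  \delta_Pt^{J,K}=0\quad\text{whenever $(JK)$ occurs in $P$.}
\end{equation}
This is clear if $J$ and $K$ are single letters. Otherwise, after a
transposition, the subexpression has the form $J(KL)$. Let $Q$ and $Q'$
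be obtained from $P$ by replacing it with $(JK)L$ and $(JL)K$. By
induction on the size of the subexpression,
$\delta_Qt^{J,K}=\delta_{Q'}t^{J,L}=0$. So by \eqref{eq:inner},
\[ \delta_P(t^{J,K}+t^{J,L})
   =[t^{J,K},\psi^{J,K,L}]+[t^{J,L},\psi^{J,L,K}]. \]
This is an image of $\chi$, which vanishes by Lemma~\ref{lem:cabling}.
Thus \eqref{eq:kill} holds.

Each defining relation of $\cA_I$ is a commutator of two elements that are
killed by one and the same $\delta_P$: take $P$ containing $(ij)$ and
$(kl)$, or containing $(i(jk))$. By \eqref{eq:inner}, every $\delta_P$
therefore respects all the relations. So it extends to a derivation of
$\cA_I$, and \eqref{eq:inner} holds on all of $\cA_I$.

\smallskip\noindent\emph{Exponentiating.}
Put $\nabla_{PQ}u=\delta_Pu+u\psi_{PQ}$. By \eqref{eq:inner},
\[ \nabla_{PR}(uv)=(\nabla_{PQ}u)\,v+u\,(\nabla_{QR}v),
   \quad\text{and so}\quad
   e^{\nabla_{PR}}(uv)=(e^{\nabla_{PQ}}u)(e^{\nabla_{QR}}v). \]
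In particular $e^{\nabla_{QP}}(u^{-1})=(e^{\nabla_{PQ}}u)^{-1}$. If
$P\to Q$ is a move $(JK)L\to J(KL)$, then \eqref{eq:inner} and
\eqref{eq:kill} give $\nabla_{PQ}(u^{J,K,L})=(\nabla_\psi u)^{J,K,L}$ for
every $u(x,y)$. If $P\to Q$ is a move $JK\to KJ$, then $\nabla_{PQ}$ kills
$e^{\pm t^{J,K}/2}$.

The two sides of \eqref{eq:pent} are products along two paths from
$P=((12)3)4$ to $R=1(2(34))$. The two sides of \eqref{eq:hex} are products
along two paths from $P=(12)3$ to $R=3(12)$. Applying $e^{\nabla_{PR}}$
turns these equations for $\Phi$ into the same equations for
$e^{\nabla_\psi}\Phi$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\subsection{The statement, its consequences, and a first reduction}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a scale in a $\Q$-algebra.
\begin{enumerate}
\item If $1/M(n)\in\Lambda_n$ for all even $n$, then the map
  \[ \ASS^{(m)}(\Lambda)\longrightarrow\ASS^{(m-1)}(\Lambda) \]
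  is onto for every $m\ge2$. In particular $\ASS(\Lambda)$ is not empty.
\item Otherwise $\ASS(\Lambda)$ is empty. Equivalently, every associator
  $\Phi$ has $C(\Phi)\supset\Mev$.
\end{enumerate}
\end{theorem}

Part (1) is proven in Section~\ref{sec:second} and part (2) in
Section~\ref{sec:interlude}. The constant scale $\Lambda_n=\mathbb C$
gives \eqref{eq:trunc}. The scale with $\Lambda_0=\Z$ and
$\Lambda_n=D(n)^{-1}\Z$ gives the main theorem of~\cite{APS}. By
Lemma~\ref{lem:scale}, restricting attention to scales costs nothing, and
the theorem can be restated with no hypothesis at all.

\begin{corollary}\label{cor:best}
Let $\Phi'$ be an associator up to degree $m$ over a $\Q$-algebra, and let
$\Lambda$ be the scale generated by $\Mev$ and by the coefficients of
$\Phi'$, each in its own degree. Every associator $\Phi$ that extends
$\Phi'$ has $C(\Phi)\supset\Lambda$, and some such $\Phi$ has
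$C(\Phi)=\Lambda$.
\end{corollary}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:scale} and part (2). For
the second, apply part (1) repeatedly to $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:den}
\begin{enumerate}
\item Let $\Phi'$ be a rational associator up to degree $m$ whose
  denominator in each degree $n$ divides $M(n)$. Then $\Phi'$ extends to
  an associator with the same property, which can be taken even if
  $\Phi'$ is even.
\item For every rational associator and every even $n$, the denominator
  of $\Phi_n$ is a multiple of $M(n)$. For every associator over a valued
  extension of $\Q_p$ and every even $n$, some coefficient of $\Phi_n$
  has valuation at most $-a_p(n)$.
\end{enumerate}
In particular, there is an even rational associator whose denominator in
every even degree $n$ is exactly $M(n)$.
\end{corollary}

\begin{proof}
For (1) use the scales $\M$ and $\Mev$. For (2), note that $1/M(n)$ is an
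integer combination of the coefficients of $\Phi_n$.
\end{proof}

So the $p$-adic estimate of~\cite{APS} is attained in every even degree.
In odd degrees there is no lower bound, as even associators exist.

\begin{remark}
The construction is an algorithm: in degree $n$, take \emph{any} solution
of \eqref{eq:linear} with coefficients in $M(n)^{-1}\Z$. Passing from
degree $2k-2$ to degree $2k$ multiplies the denominator by
$M(2k)/M(2k-2)=24,\,240,\,504,\,480,\dots$. By von Staudt's theorem this
is the denominator of $B_{2k}/4k$.
\end{remark}

The first reduction says that one associator in $\ASS(\Lambda)$ is enough
to produce all the others. The group $\g_n(\Z)$ is the kernel of an
integer matrix, so it is a direct summand of $\Z\langle x,y\rangle_n$.
Choose a basis $\psi_{n,1},\dots,\psi_{n,d_n}$ of it. For a $\Q$-algebra
$A$, this is also a basis of $\g_n(A)$. Given elements
$\lambda_{n,i}\in A$ and an associator $\Phi^0$, put
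\begin{equation}\label{eq:coords}
  U_n=\prod_{i=1}^{d_n}\exp\big(\lambda_{n,i}\nabla_{\psi_{n,i}}\big),
  \qquad F(\lambda)=\lim_{n\to\infty}U_n\cdots U_3U_2\,\Phi^0.
\end{equation}

\begin{lemma}\label{lem:first}
Suppose that $\Phi^0\in\ASS(\Lambda)$. Then $F$ induces bijections
\[ \prod_{2\le n\le m}\Lambda_n^{d_n}\to\ASS^{(m)}(\Lambda)
   \qquad\text{and}\qquad
   \prod_{n\ge2}\Lambda_n^{d_n}\to\ASS(\Lambda). \]
Consequently, all the truncation maps for $\Lambda$ are onto.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:flow}, $F(\lambda)$ is an associator. If
$\lambda_{n,i}\in\Lambda_n$, then
\[ \exp\big(\lambda_{n,i}\nabla_{\psi_{n,i}}\big)
   =\sum_k\frac{\lambda_{n,i}^k}{k!}\,\nabla_{\psi_{n,i}}^k, \]
where $\lambda_{n,i}^k/k!\in\Lambda_{kn}$ and $\nabla_{\psi_{n,i}}^k$ is
an integer matrix that raises degrees by $kn$. So
$F(\lambda)\in\ASS(\Lambda)$.

The degree $n$ part of $F(\lambda)$ is $\sum_i\lambda_{n,i}\psi_{n,i}$
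plus a function of the $\lambda_{n',i}$ with $n'<n$. This proves
injectivity. For surjectivity, let $\Phi'\in\ASS^{(m)}(\Lambda)$, and
suppose that $U_{n-1}\cdots U_2\Phi^0$ agrees with $\Phi'$ below degree
$n\le m$. Their difference in degree $n$ lies in $\g_n(A)$ and has
coefficients in $\Lambda_n$. Write it as
$\sum_i\lambda_{n,i}\psi_{n,i}$. Since $\g_n(\Z)$ is a direct summand,
each $\lambda_{n,i}$ is an integer combination of those coefficients, so
it lies in $\Lambda_n$. With this choice, $U_n\cdots U_2\Phi^0$ agrees
with $\Phi'$ up to degree $n$.
\end{proof}

Together with the theorem, Lemma~\ref{lem:first} describes the group
spanned by the coefficients of any associator.

\begin{corollary}\label{cor:free}
Fix $\Phi^0\in\ASS(\Mev)$. Every associator over a $\Q$-algebra $A$ is
$F(\lambda)$ for unique $\lambda_{n,i}\in A$, and $C_N(F(\lambda))$ is
spanned over $\Z$ by the elements
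\[ \frac1{M(2j)}\prod_{n,i}\frac{\lambda_{n,i}^{k_{n,i}}}{k_{n,i}!},
   \qquad 2j+\sum_{n,i}n\,k_{n,i}=N. \]
For the generic associator, whose $\lambda_{n,i}$ are independent
variables, these elements form a basis.
\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{lem:first} for the constant scale $A$.
By the same lemma, for any scale $\Lambda\supset\Mev$ we have
$F(\lambda)\in\ASS(\Lambda)$ if and only if
$\lambda_{n,i}\in\Lambda_n$ for all $n$ and $i$. Now $C(F(\lambda))$ is a
scale containing $\Mev$. So it is the scale generated by $\Mev$ and the
$\lambda_{n,i}$.

This scale contains the displayed elements. Their span is itself a scale:
it is closed under products by Lemma~\ref{lem:M}, and under divided powers
by that lemma and the identities
\[ \frac{(a+b)^r}{r!}=\sum_{i+j=r}\frac{a^i}{i!}\frac{b^j}{j!},\qquad
   \frac{(ab)^r}{r!}=a^r\,\frac{b^r}{r!},\qquad
   \frac1{r!}\Big(\frac{a^k}{k!}\Big)^r\in\Z\,\frac{a^{kr}}{(kr)!}
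   \quad(k\ge1). \]
In the generic case, distinct displayed elements are multiples of distinct
monomials.
\end{proof}

\subsection{A second reduction: one prime at a time}\label{sec:second}
Here is the only existence theorem that we import.

\begin{theorem}[{Alekseev--Podkopaeva--\v Severa \cite[Section~3.2]{APS}}]
\label{thm:APS}
For every prime $p$ there is an associator over $\Q_p$ whose coefficients
in each degree $n$ lie in $p^{-a_p(n)}\Z_p$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Lemma~\ref{lem:first} it is enough to find one element of
$\ASS(\Mev)$, for it will lie in $\ASS(\Lambda)$ whenever
$\Lambda\supset\Mev$. We build it degree by degree, starting from
$\Phi=1$. Let $\Phi'\in\ASS^{(m-1)}(\Mev)$. Its extensions to degree $m$
are the solutions $\xi$ of the rational linear system $L_m\xi=b$ given by
\eqref{eq:linear}.

For each prime $p$, the groups $p^{-a_p(n)}\Z_p$ form a scale in $\Q_p$,
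by Lemma~\ref{lem:M}. By Theorem~\ref{thm:APS}, Lemma~\ref{lem:first}
applies to this scale. Hence $L_m\xi=b$ has a solution with coefficients
in $M(m)^{-1}\Z_p$.

Let $m$ be even. The system $L_m\eta=M(m)b$ has a solution over every
$\Z_p$. Putting the integer matrix $L_m$ in Smith normal form, we see that
it has a solution $\eta$ over $\Z$. Take $\Phi_m=\eta/M(m)$.

Let $m$ be odd. The substitution $(x,y)\mapsto(-x,-y)$ fixes $\Phi'$,
preserves \eqref{eq:gl} and \eqref{eq:pent}, and exchanges the two
hexagons. So if $\xi$ is a $p$-adic solution, then $-\xi$ is one too.
Hence $b=0$, and we take $\Phi_m=0$.
\end{proof}

\subsection{A two-by-two interlude, and the lower bound}
\label{sec:interlude}
Let
\[ \mathsf e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
   \mathsf f=\begin{pmatrix}0&0\\1&0\end{pmatrix}. \]
The lower right entry of a word in $\mathsf e$ and $\mathsf f$ is $1$ for
the words $(\mathsf{fe})^k$, and $0$ for all others.

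\begin{proposition}\label{prop:alt}
Every associator has $\langle\Phi,(yx)^k\rangle=s_{2k}$ for all $k\ge0$.
\end{proposition}

\begin{proof}
Map $t^{12},t^{23},t^{13}$ to $x$, $y$ and $z=-x-y$; this respects the
relations of $\cA_3$. With $G=\Phi(z,y)$, the hexagons become
\[ e^{\mp x/2}=\Phi\,e^{\pm y/2}\,G^{-1}e^{\pm z/2}\,\Phi(z,x). \]
Multiply the one with the upper signs by the inverse of the other. We get
$e^{-x}=\Phi\,e^{y/2}G^{-1}e^zG\,e^{y/2}\,\Phi^{-1}$. So
$\Phi^{-1}e^{-x}\Phi\,e^{-y}$ is conjugate to $e^z$.

Now put $x=h\mathsf e$ and $y=h\mathsf f$. Being the exponential of a Lie
series, $\Phi$ becomes a matrix of determinant $1$ over $A[[h]]$. Its
lower right entry is $\sigma=\sum_k\langle\Phi,(yx)^k\rangle h^{2k}$, and
so the upper left entry of $\Phi^{-1}$ is $\sigma$ as well. Taking traces,
\[ 2\cosh h=\tr e^z
   =\tr\big(\Phi^{-1}(1-h\mathsf e)\Phi\,(1-h\mathsf f)\big)
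   =2+h^2\tr(\Phi^{-1}\mathsf e\,\Phi\,\mathsf f)=2+h^2\sigma^2. \]
Thus $\sigma^2=s(h)^2$. Both series have constant term $1$, so
$\sigma=s(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Lemma~\ref{lem:scale}, $C(\Phi)$ is a scale. By
Proposition~\ref{prop:alt} it contains $s_{2k}$ in degree $2k$. By
Lemma~\ref{lem:M}(2) it contains $\Mev$.
\end{proof}

\section{Two more exact answers}\label{sec:more}

Throughout this section we fix $\Phi^0\in\ASS(\Mev)$.

\subsection{Rings with torsion}

\begin{theorem}\label{thm:rings}
Let $m\ge2$, and let $A$ be a commutative ring in which $m!$ is
invertible. Then $\ASS^{(m)}(A)$ is nonempty if and only if $(m+1)!$ is
invertible in $A$. In that case $\ASS^{(m)}(A)\to\ASS^{(m-1)}(A)$ is onto.
\end{theorem}

Thus in characteristic $p\ge5$ the iterative construction never gets stuck
up to degree $p-2$, and it always gets stuck in degree $p-1$. Existence in
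this range, and the pole in degree $p-1$ in characteristic zero, are
already in~\cite{APS}.

\begin{proof}
First, the truncation map is onto as soon as $\ASS^{(m)}(A)$ contains some
$\Phi$. Indeed, let $\Phi'\in\ASS^{(m-1)}(A)$ agree with $\Phi$ below
degree $n\le m-1$. Then $\psi=\Phi'_n-\Phi_n$ lies in $\g_n(A)$, and $n+1$
is invertible. By Proposition~\ref{prop:flow}, $e^{\nabla_\psi}\Phi$ lies
in $\ASS^{(m)}(A)$ and agrees with $\Phi'$ up to degree $n$. Repeat.

Only primes $p\le n+1$ divide $M(n)$. So the truncation of $\Phi^0$ is
defined over $\Z[1/(m+1)!]$, and it gives a point of $\ASS^{(m)}(A)$ when
$(m+1)!$ is invertible.

Suppose now that $(m+1)!$ is not invertible but $\ASS^{(m)}(A)$ is
nonempty. Then $m+1=p$ is an odd prime, and after dividing by a maximal
ideal containing $p$ we may assume that $A$ is a field of characteristic
$p$. Below degree $m$ the series $\Phi^0$ is $p$-integral. By the first
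paragraph, its reduction extends to degree $m$ over $A$. So the system
$L_m\xi=b$, where $b=b_m(\Phi^0_2,\dots,\Phi^0_{m-1})$ is $p$-integral,
has a solution over $A$, and hence over $\mathbb F_p$. Lift this solution
to an integral $\xi$, and put
\[ \psi=p\,(\Phi^0_m-\xi). \]
This is $p$-integral because $a_p(m)=1$, and
$L_m\psi=p(b-L_m\xi)\equiv0\pmod{p^2}$. So $\psi$ defines an element of
$\g_m(\Z/p^2)$, and Lemma~\ref{lem:cabling} gives $p\chi=0$ over $\Z/p^2$.

Map $t^{12},t^{23},t^{13}$ to $\mathsf e$, $\mathsf f$ and
$\mathsf z=-\mathsf e-\mathsf f$. The Lie polynomial $\psi$ becomes a
traceless matrix, so
\[ \tr(\mathsf z\chi)
   =\tr\big(\mathsf z\,[\mathsf e,\psi(\mathsf e,\mathsf f)]\big)
   =\tr\big([\mathsf e,\mathsf f]\,\psi(\mathsf e,\mathsf f)\big)
   =-2\langle\psi,(yx)^{m/2}\rangle. \]
Therefore $p$ divides $\langle\psi,(yx)^{m/2}\rangle$. But by
Proposition~\ref{prop:alt} this coefficient is congruent modulo $p$ to
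$p\,s_{p-1}=1/(2^{p-1}(p-1)!)$, which is a unit. This is a contradiction.
\end{proof}

\subsection{The Kontsevich integral}
Let $Z(L)$ be the Kontsevich integral of a framed oriented link $L$, with
values in chord diagrams modulo $4T$. We use its combinatorial
description~\cite{LM2,BN2}. Given an associator $\Phi$, join the strands
$1$ and $2$ of $\Phi^{1,2,3}$ at the bottom and the strands $2$ and $3$ at
the top, reading words from the bottom up. Orient the resulting zigzag,
and insert a sign for each chord end on the middle strand. The result is a
series of chord diagrams on a line, denoted $\nu^{-1}$.

To compute $Z(L)$, cut $L$ into elementary parenthesized tangles. Assign
$e^{\pm t/2}$ to each crossing, a cabling of $\Phi^{\pm1}$ to each change
of parentheses, and $\nu$ to each local maximum. Then compose, with a sign
for each chord end on a downward strand. By~\cite{LM2}, $Z(L)$ does not
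depend on $\Phi$. The unknot with framing $f$ has $Z=\nu\,e^{f\Theta/2}$,
where $\Theta$ is the diagram with one chord and, as usual, diagrams on a
circle are identified with diagrams on a line.

\begin{theorem}\label{thm:kont}
For every framed oriented link $L$ and every $n$, the denominator of
$Z_n(L)$ divides $M(n)$. For the unknot with framing $1$ it equals $M(n)$
for every $n$.
\end{theorem}

\begin{proof}
Compute with $\Phi^0$. By Lemma~\ref{lem:M}(1), the series $\Phi^0$ and
$e^{\pm t/2}$ have denominators dividing $M(n)$ in degree $n$. By the same
lemma this property is preserved by composition, and by inversion of
series with constant term $1$. It is also preserved by cabling, reversing
and joining strands, which are integral operations. This proves the upper
bound.

For the lower bound we use the Conway weight system $W$; see~\cite{BG}.
Given a chord diagram, reconnect the line at each chord in the way that
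respects orientations. Then $W=1$ if no closed loop is formed, and $W=0$
otherwise. This functional is integral and multiplicative, and
$W(\Theta)=0$.

Apply $W$ to the zigzag closure of a word in $x=t^{12}$ and $y=t^{23}$.
Neighbouring strands of the zigzag point in opposite directions, so each
chord is replaced by a cap with a cup above it. A closed loop is formed
exactly when the word begins with $x$, ends with $y$, or has two equal
consecutive letters. The surviving words are the $(yx)^k$, and they come
with the sign $+$. By Proposition~\ref{prop:alt},
\begin{equation}\label{eq:Wnu}
  \sum_nW\big((\nu^{-1})_n\big)h^n=s(h).
\end{equation}

Let $Z=\nu\,e^{\Theta/2}$. The series $\nu^{-1}$ is group-like because
$\Phi^0$ is, so $Z$ is group-like and $C(Z)$ is a scale. By
\eqref{eq:Wnu}, $\sum_nW(Z_n)h^n=1/s(h)$. Each $s_{2k}$ is an integer
polynomial, homogeneous of weight $2k$, in the coefficients of $1/s(h)$.
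Hence $s_{2k}\in C_{2k}(Z)$, and $C(Z)\supset\Mev$ by
Lemma~\ref{lem:M}(2). Also $1/2\in C_1(Z)$, since $Z_1=\Theta/2$. As
$M(2k+1)=2M(2k)$, we conclude that $1/M(n)\in C_n(Z)$ for all $n$. So the
denominator of $Z_n$ is a multiple of $M(n)$.
\end{proof}

The independence theorem of~\cite{LM2} covers a wider class of
associators. These are series of arbitrary chord diagrams on three
strands, not necessarily horizontal or group-like, that satisfy the
pentagon, the hexagons with braiding $e^{\pm t/2}$, the symmetry
$\Phi^{321}=\Phi^{-1}$, and the condition that deleting any strand gives
$1$. This extra freedom does not help.

\begin{corollary}\label{cor:wide}
For every rational associator in this wider class and every even $n$, the
denominator of $\Phi_n$ is a multiple of $M(n)$.
\end{corollary}

\begin{proof}
The zigzag closure of $\Phi$ is the same series $\nu^{-1}$ as before, and
closing up sends each chord diagram to plus or minus a chord diagram. So
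the denominator of $\Phi_n$ is a multiple of that of $(\nu^{-1})_n$. By
\eqref{eq:Wnu} and Lemmas~\ref{lem:scale} and~\ref{lem:M}(2),
$1/M(n)\in C_n(\nu^{-1})$.
\end{proof}

\section{For the record}\label{sec:record}

Since all our upper bounds rest on Theorem~\ref{thm:APS}, we recall how it
is obtained in~\cite{APS}, using the conventions of that paper. Nothing in
this section is new.

Put $X=e^x-1$ and $Y=e^y-1$. Let $\ell$ be a topological generator of
$\Z_p^\times$ if $p$ is odd, and let $\ell=5$ if $p=2$. A Galois
automorphism with cyclotomic character $\ell$ acts on the pro-$p$
fundamental group of $\mathbb P^1\setminus\{0,1,\infty\}$. This action
yields a series $f\in\Z_p\langle\!\langle X,Y\rangle\!\rangle$ with
constant term $1$ and no linear term, and an associator $\Phi$ over $\Q_p$
such that
\[ f(\Phi X\Phi^{-1},Y)\,\Phi=\Phi(\ell x,\ell y); \]
see \cite[Sections~2.2 and~3.1]{APS}. Write $\Phi=\sum_n\hat\Phi_n$, with
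$\hat\Phi_n$ homogeneous of degree $n$ in $X$ and $Y$. On the right hand
side, $X$ is replaced by $(1+X)^\ell-1=\ell X+\binom\ell2X^2+\cdots$, and
likewise $Y$.

Let $n\ge2$, and suppose that $\hat\Phi_j$ has coefficients in
$p^{-a_p(j)}\Z_p$ for all $j<n$. Comparing terms of degree $n$, we find
that $(\ell^n-1)\hat\Phi_n$ has coefficients in
\[ \tbinom\ell2\,p^{-a_p(n-1)}\Z_p+p^{-a_p(n-2)}\Z_p. \]
For odd $p$ we have $v_p(\ell^n-1)=a_p(n)-a_p(n-1)$. For $p=2$ this
valuation is larger by $1$, but $\binom\ell2$ is even and
$a_2(n-2)<a_2(n-1)$. In both cases $\hat\Phi_n$ has coefficients in
$p^{-a_p(n)}\Z_p$. Finally, the bound survives the return to the variables
$x$ and $y$, because $v_p(k!)\le a_p(k-1)$ and $a_p$ is superadditive.

\begin{thebibliography}{BN2}

\bibitem[APS]{APS} A.~Alekseev, M.~Podkopaeva and P.~\v Severa,
  \emph{On rational Drinfeld associators},
  Selecta Math. (N.S.) \textbf{17} (2011) 47--65; arXiv:1002.2331.

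\bibitem[AT]{AT} A.~Alekseev and C.~Torossian,
  \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators},
  Ann. of Math. \textbf{175} (2012) 415--463.

\bibitem[BN1]{BN} D.~Bar-Natan,
  \emph{On associators and the Grothendieck--Teichmuller group I},
  Selecta Math. (N.S.) \textbf{4} (1998) 183--212; q-alg/9606021.

\bibitem[BN2]{BN2} D.~Bar-Natan, \emph{Non-associative tangles}, in
  \emph{Geometric topology} (W.~H.~Kazez, ed.), Amer. Math. Soc. and
  International Press, 1997, 139--183.

\bibitem[BG]{BG} D.~Bar-Natan and S.~Garoufalidis,
  \emph{On the Melvin--Morton--Rozansky conjecture},
  Invent. Math. \textbf{125} (1996) 103--133.

\bibitem[Br]{Br} F.~Brown, \emph{Mixed Tate motives over $\Z$},
  Ann. of Math. \textbf{175} (2012) 949--976.

\bibitem[Dr]{Dr} V.~G.~Drinfel'd,
  \emph{On quasitriangular quasi-Hopf algebras and a group closely
  connected with $\mathrm{Gal}(\bar\Q/\Q)$},
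  Leningrad Math. J. \textbf{2} (1991) 829--860.

\bibitem[FR]{FR} M.~Falk and R.~Randell,
  \emph{The lower central series of a fiber-type arrangement},
  Invent. Math. \textbf{82} (1985) 77--88.

\bibitem[Fu]{Fu} H.~Furusho, \emph{Pentagon and hexagon equations},
  Ann. of Math. \textbf{171} (2010) 545--556.

\bibitem[Ho]{Ho} M.~E.~Hoffman, \emph{Multiple harmonic series},
  Pacific J. Math. \textbf{152} (1992) 275--290.

\bibitem[Ko]{Ko} T.~Kohno,
  \emph{S\'erie de Poincar\'e--Koszul associ\'ee aux groupes de tresses
  pures}, Invent. Math. \textbf{82} (1985) 57--75.

\bibitem[Le]{Le} T.~T.~Q.~Le,
  \emph{On denominators of the Kontsevich integral and the universal
  perturbative invariant of 3-manifolds},
  Invent. Math. \textbf{135} (1999) 689--722.

\bibitem[LM1]{LM1} T.~T.~Q.~Le and J.~Murakami,
  \emph{Kontsevich's integral for the Homfly polynomial and relations
  between values of multiple zeta functions},
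  Topology Appl. \textbf{62} (1995) 193--206.

\bibitem[LM2]{LM2} T.~T.~Q.~Le and J.~Murakami,
  \emph{The universal Vassiliev--Kontsevich invariant for framed oriented
  links}, Compositio Math. \textbf{102} (1996) 41--64.

\bibitem[Ma]{Ma} S.~Mac~Lane,
  \emph{Categories for the working mathematician}, second edition,
  Springer GTM \textbf{5}, 1998.

\bibitem[Mi]{Mi} H.~Minkowski,
  \emph{Zur Theorie der positiven quadratischen Formen},
  J. Reine Angew. Math. \textbf{101} (1887) 196--202.

\bibitem[OA]{OA} OpenAI, \emph{The Deligne--Drinfeld conjecture},
  preprint, 2026, github.com/openai/math.

\bibitem[Wi]{Wi} T.~Willwacher,
  \emph{The Deligne--Drinfeld conjecture after OpenAI},
  arXiv:2610.15592.

\end{thebibliography}

\end{document}
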